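\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumerate,algorithm,hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\bigo}{\mathcal O}
\newcommand{\size}[1]{\lvert#1\rvert}
\DeclareMathOperator{\prob}{\mathcal P}
\DeclareMathOperator{\expect}{\mathbb E}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\cost}{cost}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\title{Optimal-space cardinality estimation\\ with deletions and over sliding windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2010 Kane, Nelson and Woodruff gave a nearly optimal algorithm for counting distinct elements in a stream with deletions, and in 2018 Braverman, Grigorescu, Lang, Woodruff and Zhou did the same for sliding windows. Both bounds contain a factor $\ln(\eps^{-1})$ that is missing from the known lower bounds. This work determines the space complexity in both models. Let $\eps$ be the relative accuracy, $\delta$ the failure probability and $n$ the universe size. For $m\ge n$ insertions and deletions the answer is $\Theta(\eps^{-2}\ln(\delta^{-1})\ln n\ln\ln m)$ bits, and it is attained by a mergeable sketch. For a window of length $n$ it is $\Theta(\eps^{-2}\ln(\delta^{-1})\ln n+\eps^{-1}\ln^2n)$ bits. If the windows of many processes have to be merged, it rises to $\Theta(\eps^{-2}\ln(\delta^{-1})\ln^2n)$ bits. The lower bounds hold whenever $\eps\le1/100$ and $\eps^{-2}\ln(\delta^{-1})\le n^{1-\Omega(1)}$. The algorithms do not need a random oracle.
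\end{abstract}

\section{Introduction}
Cardinality estimation goes back to the 1985 paper of Flajolet and Martin~\cite{fm}. A stream defines a subset $A$ of a universe of size $n$, and an algorithm with little memory has to return a number $Y$ such that
\[
\prob\big(\size{Y-\size A}\le\eps\size A\big)\ge1-\delta .
\]
Let us abbreviate $r:=\eps^{-2}\ln(\delta^{-1})$. If elements are only inserted, the problem is solved. After improvements by Alon et al.~\cite{ams}, Bar-Yossef et al.~\cite{bjkst} and Kane et al.~\cite{knw}, B\l{}asiok~\cite{blasiok} reached $\bigo(r+\ln n)$ bits, which is optimal~\cite{jw}. Karayel~\cite{karayel} obtained the same bound with a sketch that can be merged.

There are two standard models in which elements also leave the set. In the first, studied by Cormode et al.~\cite{cdim}, the stream increments and decrements the entries of a vector, and $A$ is its support. This is known as $L_0$ estimation in the turnstile model. The best algorithm I am aware of is that of Kane et al.~\cite{knw}. A lower bound of Woodruff and Yang~\cite{wy} matches it for constant $\delta$, but only if $\eps^{-1}$ is polylogarithmic in the stream length $m$. In the second model, due to Datar et al.~\cite{dgim}, $A$ consists of the elements in a sliding window. Gibbons and Tirthapura~\cite{gt} gave a mergeable sketch for it. Braverman et al.~\cite{bglwz} found a smaller sequential one, which is within a factor $\ln(\eps^{-1})\ln\ln n$ of their lower bound.

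\begin{table}[h]
\centering\small
\begin{tabular}{l l l l}
\toprule
Model & Year, Author & Space Complexity & Merge\\
\midrule
Deletions & 2010, Kane et al.$^*$ & $\bigo(\eps^{-2}\ln n\,(\ln(\eps^{-1})+\ln\ln m))$ & Yes\\
 & 2019, Woodruff and Yang$^*$ & $\Omega(\eps^{-2}\ln n\ln\ln m)$ & \\
 & This work & $\Theta(r\ln n\ln\ln m)$ & Yes\\
\midrule
Windows & 2002, Gibbons and Tirthapura & $\bigo(r\ln^2n)$ & Yes\\
 & 2018, Braverman et al.$^*$ & $\bigo(\eps^{-2}\ln n\ln(\eps^{-1})\ln\ln n+\eps^{-1}\ln^2n)$ & No\\
 & 2018, Braverman et al.$^*$ & $\Omega(\eps^{-2}\ln n+\eps^{-1}\ln^2n)$ & \\
 & This work & $\Theta(r\ln n+\eps^{-1}\ln^2n)$ & No\\
 & This work & $\Theta(r\ln^2n)$ & Required\\
\bottomrule
\end{tabular}
\caption{Space in bits. A star marks a bound for constant $\delta$.}\label{tab}
\end{table}

This work closes these gaps, including the dependence on $\delta$ (see Table~\ref{tab}). For polynomially small $\eps$ the previous algorithms need at least $\eps^{-2}\ln^2n$ bits in both models. The new ones need $\bigo(\eps^{-2}\ln n\ln\ln m)$ and $\bigo(\eps^{-2}\ln n)$ bits at constant $\delta$.

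One ingredient parallels the way Karayel compresses his table. Its cells are short only on average, and information is discarded only when the space budget forces it. No separate estimator steers the compression. The space bound is therefore unconditional, and the correctness proof concerns only the moment of the query, where it covers all cut-offs that might have been reached. I apply this principle to the time axis of a sliding window, and combine it with cells of random precision. The random-precision estimator also handles deletions. There are three results:
\begin{itemize}
\item An optimal sketch for streams with deletions (Theorems~\ref{th:del} and~\ref{th:del_lower}).
\item An optimal sequential algorithm for sliding windows (Theorems~\ref{th:win} and~\ref{th:win_lower}).
\item The bound of Gibbons and Tirthapura is optimal for distributed windows (Theorem~\ref{th:dist_lower}). Thus merging is free for insertions and for deletions, but not for windows.
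\end{itemize}
Section~\ref{sec:background} explains the ideas and their origins. Section~\ref{sec:precision} proves the sampling lemma behind both algorithms, which follow in Sections~\ref{sec:alg} and~\ref{sec:win}. The lower bounds are in Section~\ref{sec:opt}.

\section{Background}\label{sec:background}
The algorithms of~\cite{knw,blasiok,karayel,bglwz} share a design due to Bar-Yossef et al.~\cite{bjkst}. On level $j$ the universe is sub-sampled at rate $2^{-j}$ and hashed into $b$ bins. On a level where a constant fraction of the bins is occupied by $A$, the number of occupied bins reveals $\size A$. With insertions only, the low levels can be forgotten. If $A$ can shrink, all levels have to be kept, and the question becomes how many bits a bin needs.

With deletions, a bin is a fingerprint modulo a random prime. An occupied bin looks empty if the prime divides its content. This error is one-sided and does not average out, so Kane et al.\ push its probability below $\eps$. That costs $\ln(\eps^{-1})$ bits per bin. (For vectors over a fixed finite field the error probability is known and can be corrected for, see Wang~\cite{wang}. Over the integers it depends on the input.)

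With windows, a bin has to remember when it was last hit. Braverman et al.\ round this time to a checkpoint. About $\eps^{-1}$ checkpoints matter on each level, which again costs $\ln(\eps^{-1})$ bits per bin. Their checkpoints are chosen using cardinality estimates, and amplifying these estimates costs the further factor $\ln\ln n$.

In this work most bins are coarse. A bin of precision $0$ uses a constant number of small fingerprints, or a constant number of checkpoints. It may certify that it is occupied, but a constant fraction of the occupied bins fail to do so. Each further unit of precision divides that fraction by $8$ and is granted to only half as many bins. We estimate separately how many bins become certified at each precision, and add up. Both the costs and the variances form geometric series. Telescoping sums of this kind are the basis of multilevel Monte Carlo methods~\cite{giles,rg}, and the difference estimators of Woodruff and Zhou~\cite{wz} use a related decomposition in streams.

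For windows, each precision has a fixed budget of checkpoints. When it is exceeded, we drop the checkpoint that separates the fewest bins. This takes the place of Karayel's cut-off. The checkpoints then depend on the random precisions and on the entire past. As in~\cite{karayel}, we do not track this dependence, and prove an estimate that holds for all possible outcomes at once. Like~\cite{karayel}, we also read the sub-sampling level from the table itself.

\section{Notation and Preliminaries}
We write $[n]=\{0,\ldots,n-1\}$, $\ld$ for the binary logarithm and $[P]$ for the indicator of a predicate $P$. Entropy $H$, mutual information $I$ and the divergence $\mathrm{KL}$ are measured in bits. Throughout, $0<\eps\le1/100$, $0<\delta\le1/3$ and $r\le n\le m$.

A \emph{stream with deletions} applies updates $x_i\gets x_i+\Delta$ to a vector $x\in\mathbb Z^n$ that is initially zero. The values $\size\Delta$ sum to at most $m$, and $A=\{i\mid x_i\ne0\}$. In the \emph{window model} the stream is a sequence of elements of $[n]$, and $A$ is the set of elements at its last $n$ positions. In the \emph{distributed window model} several processes share their random bits and read streams of equal length. The set $A$ is the union of their windows, and the estimate is computed from their states.

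The stream is fixed in advance, and the guarantee is for a single query. Space is the worst-case number of bits a process stores between updates. The upper bounds count all stored random bits. The lower bounds hold even if random bits are free.

We use the Chernoff, Hoeffding and McDiarmid inequalities, and the following facts.
\begin{enumerate}[(F1)]
\item (Bernstein's maximal inequality.) If $\xi_1,\xi_2,\ldots$ are independent and centered, $\size{\xi_i}\le K$, and their variances sum to at most $V$, then $\prob(\max_k\size{\sum_{i\le k}\xi_i}\ge a)\le2\exp(-a^2/(2V+2Ka/3))$.
\item (Bellare and Rompel~\cite{br}.) If $k\ge4$ is even and $X$ is a sum of $k$-wise independent variables in $[0,1]$ with $\expect X=\mu$, then $\prob(\size{X-\mu}\ge a)\le8((k\mu+k^2)/a^2)^{k/2}$.
\item (Naor and Naor~\cite{nn}.) From $\bigo(\ln n)$ random bits one can generate $c\in\{0,1\}^n$ such that, for each integer vector $v$ with an odd entry, $\langle c,v\rangle$ is odd with probability at least $1/3$.
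\end{enumerate}

\section{Bins with Random Precision}\label{sec:precision}
Let $C_1$ be a sufficiently large constant, and let $b$ be the power of two with $C_1r\le b<2C_1r$. Define
\[
\eta:=2^{-12}\eps,\qquad D:=\min\{t\in\mathbb N\mid 8^{-t}\le\eta\},\qquad \ell_t:=8^{-t}b/64 .
\]
Each bin $u\in[b]$ receives an independent \emph{precision} $d(u)\in\{0,\ldots,D\}$ with $\prob(d(u)\ge t)=2^{-t}$. Let $S_t:=\{u\mid d(u)\ge t\}$, so that $S_0=[b]$. The precisions are \emph{admissible} if $\size{S_t}\le2^{1-t}b$ for all $t\le D$.

\begin{lemma}\label{le:precision}
Fix a sequence $u_1,\ldots,u_\nu$ of distinct bins, and call the sets $\{u_1,\ldots,u_i\}$, $0\le i\le\nu$, its prefixes. With probability at least $1-\delta/100$ all of the following hold.
\begin{enumerate}[(i)]
\item The precisions are admissible.
\item For all $t\le D$, every prefix $U$ with $\size{U\cap S_t}\le2^{-t}\ell_t/2$ satisfies $\size U\le\ell_t$.
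\item For all prefixes $U_0\supseteq\cdots\supseteq U_D$ with $\size{U_t}\le\ell_t$, and with $U_{-1}:=\{u_1,\ldots,u_\nu\}$,
\[
\Big|\sum_{t=0}^D2^t\,\size{S_t\cap(U_{t-1}\setminus U_t)}-\nu\Big|\le7\eta b .
\]
\end{enumerate}
\end{lemma}
The prefixes in (ii) and (iii) may depend on the precisions. Only the sequence may not.
\begin{proof}
We have $8^D<8/\eta$, hence $16^D<64/\eta^2$ and $2^{-t}\ell_t\ge2^{-12}16^{D-t}\eta^2b$. If (ii) fails for $t$, then $\nu>\ell_t$, and the first $\lfloor\ell_t\rfloor+1$ bins contain at most half their expected number of members of $S_t$. By the Chernoff bound this has probability at most $\exp(-2^{-t}\ell_t/8)$. The event $\size{S_t}>2^{1-t}b$ has probability at most $\exp(-2^{-t}b/3)$, which is smaller.

For (iii) fix $1\le t\le D$. Apply (F1) to $\xi_i:=2^t[u_i\in S_t]-1$ for $i\le\min(\nu,\ell_{t-1})$, with
\[
K=2^t,\qquad V=2^t\ell_{t-1}=4^{-t}b/8,\qquad a=a_t:=(3/4)^t\eta b .
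\]
Since $\eta<8^{1-t}$ we have $Ka_t\le8\cdot4^{-t}b$, so $2V+2Ka_t/3\le6\cdot4^{-t}b$. Hence, except with probability $2\exp(-(9/4)^t\eta^2b/6)$,
\begin{equation}\label{eq:prefix}
\big|2^t\size{S_t\cap U}-\size U\big|\le a_t\quad\text{for every prefix $U$ with }\size U\le\ell_{t-1}.
\end{equation}
Use Eq.~\ref{eq:prefix} for $U_{t-1}$ and for $U_t$. The $t$-th term of the sum in (iii) is then within $2a_t$ of $\size{U_{t-1}}-\size{U_t}$, and for $t=0$ the two are equal. These differences add up to $\nu-\size{U_D}$. The total error is thus at most $\ell_D+2\sum_{t\ge1}a_t\le7\eta b$.

Each failure probability above is at most $2\exp(-2^{i-15}\eta^2b)$, with $i=t$ or $i=D-t$. Because $\eta^2b\ge2^{-24}C_1\ln(\delta^{-1})$, their sum is below $\delta/100$ for large $C_1$.
\end{proof}

\section{The Algorithm}\label{sec:alg}
This section describes the part that both models share and then proves:
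\begin{theorem}\label{th:del}
There is a cardinality estimation algorithm for streams with deletions that uses $\bigo(r\ln n\ln\ln m)$ bits. Its state depends only on its seed and on $x$, and states with the same seed can be merged.
\end{theorem}

The initialization draws the precisions. If they are not admissible, the algorithm stores nothing and answers $0$. Otherwise it stores them in unary, in $\bigo(b)$ bits. It also draws two independent hash functions, each of them $b$-wise independent. The function $h:[n]\to[b]$ is uniform. The function $f:[n]\to\{0,\ldots,\lceil\ld n\rceil\}$ satisfies $\prob(f(a)\ge j)=2^{-j}$ for all $j$ in its range. Polynomials over a binary field provide both with $\bigo(b\ln n)$ bits. On level $j$, the sample and the set of \emph{occupied} bins are
\[
A_j:=\{a\in A\mid f(a)\ge j\},\qquad O_j:=h(A_j).
\]

Each model supplies two components. The first defines sets of \emph{certified} bins
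\[
\emptyset=V_{j,-1}\subseteq V_{j,0}\subseteq\cdots\subseteq V_{j,D}\subseteq O_j
\]
such that $V_{j,t}\cap S_t$ can be computed from the state. Since $S_t\subseteq S_{t-1}$, the state then determines $\size{V_{j,0}}$ and
\[
Y_j:=\sum_{t=0}^D2^t\,\size{S_t\cap(V_{j,t}\setminus V_{j,t-1})}.
\]
The second is a procedure $\mathrm{small}()$ for the case $\size A\le b$. Algorithm~\ref{alg} combines them. It uses the function $\rho(y):=b(1-(1-b^{-1})^y)$, which is the mean number of bins occupied by $y$ independent balls.

\begin{algorithm}[h]
\begin{tabbing}
\quad\=\quad\=\kill
\textbf{function} $\mathrm{estimate}()$\\
\>$s\gets$ the least $s\ge0$ such that $\size{V_{j,0}}\le b/8$ for all $j\ge s$\\
\>\textbf{if} $s=0$ \textbf{return} $\mathrm{small}()$\\
\>\textbf{return} $2^s\rho^{-1}(\min(Y_s,\rho(b)))$
\end{tabbing}
\caption{The estimation step in both models}\label{alg}
\end{algorithm}

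\subsection{Accuracy}
Let us call level $j$ \emph{resolved} if the precisions are admissible, $\size{O_j\setminus V_{j,0}}\le b/64$ and $\size{Y_j-\size{O_j}}\le7\eta b$.

\begin{lemma}\label{le:accuracy}
Suppose that each level is resolved with probability at least $1-\delta/50$. Suppose also that for $\size A\le b$ the procedure $\mathrm{small}()$ has relative error at most $\eps$ with probability at least $1-\delta/10$. Then Algorithm~\ref{alg} has relative error at most $\eps$ with probability at least $1-\delta$.
\end{lemma}
\begin{proof}
Let $\mu_j:=2^{-j}\size A$, and let $j_0$ be the first level with $\mu_{j_0}\le b/2$. Consider one of the four levels $j_0\le j\le j_0+3$. By (F2) with an even $k=\Theta(\ln(\delta^{-1}))$, we have $\size{\size{A_j}-\mu_j}\le\eta b$ except with probability $\delta/100$. In that case $\size{A_j}\le b$, so $h$ is fully independent on $A_j$. McDiarmid's inequality gives $\size{\size{O_j}-\rho(\size{A_j})}\le\eta b$ except with probability $2\exp(-2\eta^2b)\le\delta/100$. On $[0,b]$ we have $1/4\le\rho'\le2$, and hence
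\begin{equation}\label{eq:occ}
\size{\size{O_j}-\rho(\mu_j)}\le3\eta b .
\end{equation}
With probability at least $1-\delta$ these estimates hold on all four levels, these levels are resolved, and $\mathrm{small}()$ is accurate if $\size A\le b$. Assume this.

For $j\ge j_0+3$ we have $\size{V_{j,0}}\le\size{A_{j_0+3}}\le b/16+\eta b\le b/8$, so $s\le j_0+3$. If $j_0>0$, then $\mu_{j_0}>b/4$ and $\rho(\mu_{j_0})>0.22\,b$. This gives $\size{V_{j_0,0}}>0.22\,b-3\eta b-b/64>b/8$, and so $s>j_0$. In either case $s$ is one of the four levels.

If $s=0$, then $j_0=0$ and $\size A\le b$, and we are done. Let $s>0$. Then $\mu_{j_0}>b/8$. For $j_0>0$ we have just seen this, and for $j_0=0$ it holds because some level has more than $b/8$ occupied bins. Thus $\mu_s\ge b/64$. By Eq.~\ref{eq:occ} we have $\size{Y_s-\rho(\mu_s)}\le10\eta b$, and therefore
\[
\size{\rho^{-1}(\min(Y_s,\rho(b)))-\mu_s}\le40\eta b\le2560\,\eta\mu_s\le\eps\mu_s .\qedhere
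\]
\end{proof}

\subsection{Certificates under Deletions}
In this subsection $\delta=1/3$, so $b=\Theta(\eps^{-2})$. A \emph{trial} consists of a vector $c$ as in (F3) and an independent prime $p$, uniform among the first $\lceil6\ld m\rceil$ primes. Its counter for level $j$ and bin $u$ is
\[
\sum_{i:\ f(i)\ge j,\ h(i)=u}c_ix_i\bmod p .
\]
A \emph{test} consists of $40$ independent trials. It \emph{fires} on $(j,u)$ if one of its counters is non-zero. We draw independent tests numbered $0,\ldots,D$, but maintain the counters of test $t$ only for the bins in $S_t$. Let $V_{j,t}$ be the set of all bins on which one of the tests $0,\ldots,t$ fires, whether or not its counters are maintained. A test never fires on an unoccupied bin, and the state determines $V_{j,t}\cap S_t$.

\begin{lemma}\label{le:del}
Each level is resolved with probability at least $1-\delta/50$.
\end{lemma}
\begin{proof}
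Fix $f$, $h$ and a bin $u\in O_j$. The entries of $x$ in this bin are not all zero. Divide them by the largest power of two that divides all of them, and apply (F3). It follows that the integer $\sum c_ix_i$ is non-zero with probability at least $1/3$. Its absolute value is at most $m$, so it then has at most $\ld m$ prime divisors. Thus a counter is non-zero with probability at least $\frac13\cdot\frac56>\frac14$, and a test misses $u$ with probability at most $(3/4)^{40}<2^{-16}$.

Let $U_t:=O_j\setminus V_{j,t}$. Then $\expect\size{U_t}\le2^{-16(t+1)}b$. By Markov's inequality, $\size{U_t}\le\ell_t$ holds for all $t$, except with probability $\sum_t2^{-10-13t}<\delta/100$. Now fix the tests as well. Sort $O_j$ by decreasing index of the first test that fires, starting with the bins on which none does. This sequence does not depend on the precisions, and each $U_t$ is a prefix of it. Parts (i) and (iii) of Lemma~\ref{le:precision} finish the proof.
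\end{proof}

For $\mathrm{small}()$ we use standard sparse recovery. Choose $q$ uniformly among the first $100n\lceil\ld m\rceil$ primes above $n$, and maintain $\sum_ix_i(i+1)^e\bmod q$ for all $e\in[2b]$. With probability at least $0.99$, the prime $q$ divides no non-zero entry of $x$. Any set of at most $2b$ columns of this Vandermonde system is linearly independent. So if $\size A\le b$, the sums determine $x\bmod q$, and with it $\size A$.

\subsection{Space Usage}
\begin{proof}[Proof of Theorem~\ref{th:del}]
For $\delta=1/3$ correctness follows from Lemmas~\ref{le:accuracy} and~\ref{le:del}. A level has $40\sum_t\size{S_t}\le160\,b$ counters of $\bigo(\ln\ln m)$ bits each. The hash functions, the tests and $\mathrm{small}()$ take $\bigo(b(\ln n+\ln\ln m))$ bits. The total is $\bigo(\eps^{-2}\ln n\ln\ln m)$. For smaller $\delta$ take the median of $\bigo(\ln(\delta^{-1}))$ independent copies. Every counter is an additive function of $x$, so states are merged by adding counters.
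\end{proof}

\section{Extension to Sliding Windows}\label{sec:win}
Taking a median would multiply the cost of the checkpoints by $\ln(\delta^{-1})$. We therefore use a single table with $b=\Theta(r)$ bins for the given $\delta$.

\begin{theorem}\label{th:win}
There is a cardinality estimation algorithm for the window model that uses $\bigo(r\ln n+\eps^{-1}\ln^2n)$ bits.
\end{theorem}

\subsection{Coarsening Time}
Consider a changing collection of at most $z$ objects, each of which carries a time. An object may leave at any step. When it joins or changes its time, its time becomes the present one. For even $K$, a \emph{$K$-partition} divides the elapsed times $\{1,\ldots,T\}$ into at most $K$ intervals. At step $T$ the interval $\{T\}$ is appended and the objects are updated. If there are now $K+1$ intervals, we unite the two adjacent ones that together contain the fewest objects.

\begin{lemma}\label{le:partition}
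Every interval of length greater than one contains at most $2z/K$ objects.
\end{lemma}
\begin{proof}
Among $K+1$ intervals there are $K/2$ disjoint adjacent pairs, so the bound holds when the interval is formed. No object enters it at a later step.
\end{proof}

To maintain a partition it is enough to store, for each object, the index of its interval. For each interval we also store the age of its first point, capped at $n$. This tells us whether the interval lies entirely inside the window. At most one interval lies partly inside, and Lemma~\ref{le:partition} applies to it.

\subsection{Certificates}
A stream element $a$ \emph{hits} the bin $h(a)$ on all levels $j\le f(a)$. For each level $j$ and each $t\le D$ we keep a $K_t$-partition $\mathcal I_{j,t}$, where $K_t:=2^9\cdot8^t$. Its objects are the bins of $S_t$ that have been hit on level $j$, each with the time of its last hit.

Let $V_{j,t}$ be the set of all bins whose last hit on level $j$ belongs to an interval of one of $\mathcal I_{j,0},\ldots,\mathcal I_{j,t}$ that lies entirely inside the window. These sets increase with $t$ and are contained in $O_j$. The state determines $V_{j,t}\cap S_t$.

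\begin{lemma}\label{le:win}
Each level is resolved with probability at least $1-\delta/100$.
\end{lemma}
\begin{proof}
Fix $f$ and $h$, and sort $O_j$ by the time of the last hit, oldest first. This sequence does not depend on the precisions. Assume that the conclusions of Lemma~\ref{le:precision} hold for it.

The intervals that lie entirely inside the window cover a final segment of it. Hence $U_t:=O_j\setminus V_{j,t}$ is a prefix of the sequence. The bins of $U_t\cap S_t$ all belong to the interval of $\mathcal I_{j,t}$ that lies partly inside the window. By Lemma~\ref{le:partition} and admissibility,
\[
\size{U_t\cap S_t}\le2\size{S_t}/K_t\le2^{-t}\ell_t/2 .
\]
Part (ii) now gives $\size{U_t}\le\ell_t$ for all $t$, and part (iii) gives $\size{Y_j-\size{O_j}}\le7\eta b$.
\end{proof}

The procedure $\mathrm{small}()$ is deterministic. We keep the $b$ most recent distinct elements, ordered by their last occurrence. For each $0\le i\le\ld b$ we keep a $K$-partition with $K:=2\lceil2/\eps\rceil$, whose objects are the $2^i$ most recent of them. For each $i$ we count the objects in intervals entirely inside the window, and return the largest count. No count exceeds $\size A$. If $1\le\size A\le b$, take $i$ with $\size A\le2^i<2\size A$. All elements of $A$ are objects of that partition, and at most $2^{i+1}/K\le\eps\size A$ of them are missed.

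\subsection{Space Usage}
\begin{proof}[Proof of Theorem~\ref{th:win}]
Correctness follows from Lemmas~\ref{le:accuracy} and~\ref{le:win}. On one level the interval indices take $\sum_t\size{S_t}\cdot\bigo(t+1)=\bigo(b)$ bits. A level has $\sum_tK_t=\bigo(8^D)=\bigo(\eps^{-1})$ intervals, with $\bigo(\ln n)$ bits each. There are $\bigo(\ln n)$ levels. The hash functions and $\mathrm{small}()$ add $\bigo(b\ln n+\eps^{-1}\ln b\ln n)$ bits, and $\ln b=\bigo(\ln n)$.
\end{proof}

\section{Optimality}\label{sec:opt}
In this section $\gamma\in(0,1)$ is a constant, $r\le n^{1-\gamma}$, and $n$ is sufficiently large. The implied constants depend only on $\gamma$.

\begin{theorem}\label{th:del_lower}
Every algorithm for streams with deletions needs $\Omega(r\ln n\ln\ln m)$ bits, even if all updates are $\pm1$ and $x$ stays non-negative.
\end{theorem}
\begin{theorem}\label{th:win_lower}
Every algorithm for the window model needs $\Omega(r\ln n+\eps^{-1}\ln^2n)$ bits.
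\end{theorem}
\begin{theorem}\label{th:dist_lower}
In the distributed window model with at least $r$ processes, $\Theta(r\ln^2n)$ bits per process are necessary and sufficient.
\end{theorem}

A median of constantly many copies lets us assume $\delta\le1/100$. Let the algorithm have at most $2^\sigma$ states, and let $\omega$ denote all its random bits. Put
\[
\alpha:=4\eps,\qquad\theta:=16\alpha<1,\qquad R:=\lceil\alpha^{-2}\ln(\delta^{-1})\rceil .
\]
Then $R=\Theta(r)$ and $R\le r$, also for the value $r$ had before $\delta$ was reduced.

We need two elementary facts. First, if an event has probability at least $1-3\delta$ under $P$ and at most $3\delta$ under $P'$, then data processing gives
\begin{equation}\label{eq:test}
\mathrm{KL}(P\|P')\ge(1-3\delta)\ld\frac1{3\delta}-1\ge\frac12\ln(\delta^{-1})\ge2^{-10}\theta^2R .
\end{equation}
Second, a bit that equals $1$ with probability $(1+\xi)/2$ has entropy $1-\varphi(\xi)$, where $\varphi(\xi)=\sum_{k\ge1}\xi^{2k}/(2k(2k-1)\ln2)$. The series shows that
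\begin{equation}\label{eq:phi}
\varphi(\theta\xi)\le\theta^2\varphi(\xi)\qquad\text{and}\qquad\varphi(\xi)\ge\xi^2/(2\ln2).
\end{equation}

For $\beta\in\{0,1\}^R$ and $F\subseteq[R]$ let $N_\beta(F):=\size{\{i\in F\mid\beta_i=0\}}$. The next lemma is a version of the one-way Gap-Hamming bound for small failure probability (compare~\cite{jw}). Its proof, in Appendix~\ref{apx:subset}, uses strong data processing in the manner of Hadar et al.~\cite{hlps}.

\begin{lemma}\label{le:subset}
Let $\beta\in\{0,1\}^R$ be uniform and let $W$ be a random variable. Suppose that for each $F$ some function of $W$ is within $\alpha R$ of $N_\beta(F)$ with probability at least $1-\delta$, conditioned on any value of $\beta$. Then $I(\beta;W)\ge2^{-10}R$.
\end{lemma}

\subsection{Deletions}
As in the work of Woodruff and Yang~\cite{wy}, the factor $\ln\ln m$ comes from building each entry out of many summands. An algorithm that retains little about the summands cannot distinguish their sum from a shift of it by a factorial. Appendix~\ref{apx:shift} proves this in the following form.

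\begin{lemma}\label{le:shift}
Let $p\ge256$ be an integer, $Q:=p!$ and $k:=Q^2p^3$. Let $X_1,\ldots,X_k$ be independent with values in $[p]$ and average entropy at least $\frac12\ld p$, and let $Z$ be their sum. Then $Z$ and $Z-Q$ have total variation distance at most $6/\sqrt p$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:del_lower}]
Let $p:=\lfloor\sqrt{\ln m}\rfloor$, take $Q$ and $k$ as in Lemma~\ref{le:shift}, and let $J:=\lfloor\frac\gamma2\ld n\rfloor-1$. For each $j\in[J]$ we form a \emph{layer} of $2R$ \emph{coordinates}. A coordinate of layer $j$ is a group of $2^j$ universe elements that always receive the same updates. The groups are disjoint and use at most $n^{1-\gamma/2}$ elements.

The stream starts with $k$ rounds. Round $t$ adds an independent uniform value $X_{t,c}\in[p]$ to each coordinate $c$. Let $Z_c:=\sum_tX_{t,c}$. For a set $E$ of coordinates, $X_{t,E}$ denotes their values in round $t$, and $X_E$ their values in all rounds. Including the final updates described below, each element receives at most $4kp=m^{o(1)}$ unit updates. So the stream has length at most $m$.

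\emph{The cost of a coordinate.} Let $M_t$ be the state after round $t$, and let $\Pi:=(\omega,M_0,\ldots,M_k)$. A value of $\Pi$ constrains the input of each round separately: it has to lead from $M_{t-1}$ to $M_t$. Hence the rounds are independent given $\Pi$, and also given $(\Pi,X_E)$. Moreover, conditioning on $\Pi$ lowers the entropy of the input of a round by at most $\sigma$. For $c\notin E$ define
\[
\cost(c\mid E):=\frac1k\sum_t\big(\ld p-H(X_{t,c}\mid\Pi,X_E)\big).
\]
This is non-negative and increases with $E$. By the independence of the rounds, $X_E$ can be replaced by $X_{t,E}$ in the $t$-th term. So by the chain rule, if the coordinates are listed in any order and each is conditioned on its predecessors, the costs sum to at most $\sigma$.

Let $E_j$ be the union of the layers above $j$. Let $g_j(a)$ be the mean of $\cost(c\mid E_j\cup E)$, where $E$ is a random set of $a$ coordinates of layer $j$ and $c$ is a random further one. List the layers from the top, each in random order. This gives $\sum_j\sum_{a<2R}g_j(a)\le\sigma$. Since $g_j$ is non-decreasing,
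\begin{equation}\label{eq:cost}
R\sum_{j\in[J]}g_j(R-1)\le\sigma .
\end{equation}

\emph{Answering subset queries.} Fix $j$ and a set $B$ of $R$ coordinates of layer $j$. Draw an independent uniform $\beta\in\{0,1\}^B$, and let
\[
y_c:=Z_c-Q\beta_c\quad(c\in B),\qquad W:=(\Pi,X_{E_j},y).
\]
Given $W$ and $F\subseteq B$ we can continue the run of the algorithm as follows. Subtract $Z_c$ from each $c\in E_j$, and subtract $y_c$ from each $c\in B$. Then add $1$ to every coordinate outside $F$ in the layers up to $j$. The vector stays non-negative. Its support has size $2R(2^{j+1}-1)-2^jN_\beta(F)\le4R2^j$. A correct estimate therefore determines $N_\beta(F)$ within $\alpha R$. Lemma~\ref{le:subset} and the independence of the bits of $\beta$ give
\begin{equation}\label{eq:sum}
2^{-10}R\le I(\beta;W)\le\sum_{c\in B}I(\beta_c;W\mid\beta_{B\setminus c})\le\sum_{c\in B}I(\beta_c;y_c\mid\Pi,X_{E_j\cup B\setminus c}).
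\end{equation}
For the last step, note that $W$ is a function of $\Pi$, $X_{E_j\cup B\setminus c}$, $\beta_{B\setminus c}$ and $y_c$, and that $\beta$ is independent of $\Pi$ and $X$.

\emph{A single coordinate.} Condition on a value of $(\Pi,X_{E_j\cup B\setminus c})$. The summands of $Z_c$ are still independent. The information that $y_c$ carries about $\beta_c$ is at most the total variation distance of $Z_c$ and $Z_c-Q$, because the common part of two distributions acts as an erasure. By Lemma~\ref{le:shift} it is at most $6/\sqrt p$, unless the average entropy of the summands is below $\frac12\ld p$. By Markov's inequality the latter has probability at most $2\cost(c\mid E_j\cup B\setminus c)/\ld p$.

Insert this into Eq.~\ref{eq:sum} and average over $B$. We obtain $2^{-10}\le6/\sqrt p+2g_j(R-1)/\ld p$, so $g_j(R-1)\ge2^{-12}\ld p$ for large $n$. Eq.~\ref{eq:cost} gives $\sigma\ge2^{-12}RJ\ld p=\Omega(r\ln n\ln\ln m)$.
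\end{proof}

\subsection{Sliding Windows}
The layered streams in this subsection follow~\cite{dgim,bglwz}. One element of the universe serves as a \emph{blank}. By appending blanks to a stream shorter than $n$, we can make the window start at any of its positions.

\begin{proof}[Proof of Theorem~\ref{th:win_lower}]
For the first term take $J$ as above, and give layer $j\in[J]$ exactly $R$ disjoint groups of $2^j$ elements. Draw independent uniform strings $\beta^j\in\{0,1\}^R$. The stream lists the layers from the top. It contains group $i$ of layer $j$ if $\beta^j_i=1$, and $2^j$ blanks in its place otherwise. Let $W$ consist of $\omega$ and the resulting state.

Given $j$ and $F$, append all groups of the layers up to $j$, except those of layer $j$ with index in $F$. The stream is still shorter than $n$. Move the start of the window to the first position of layer $j$. Then $\size A=1+R(2^{j+1}-1)-2^jN_{\beta^j}(F)\le2R2^j$, so Lemma~\ref{le:subset} applies to $\beta^j$. By independence, $\sigma\ge\sum_jI(\beta^j;W)\ge2^{-10}RJ$.

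For the second term let $L:=\lfloor\frac\gamma3\ld n\rfloor$ and let $K\le n^{1-\gamma}$. Layer $j\in[L]$ consists of $K$ \emph{slots}, each of $2^L$ blocks of length $2^j$. The layers are again listed from the top, and the total length is less than $n$. In each slot one block holds a group of $2^j$ elements that occur nowhere else. The other blocks are blank. The index of that block is the $L$-bit \emph{offset} of the slot. Let $w$ be the concatenation of the offsets, each with its most significant bit first. It has $KL^2$ bits, which we choose uniformly.

Consider a bit position $e$, belonging to a slot of layer $j$. Take the bits of its offset that precede $e$, followed by a one and then by zeros. Start the window at the block with this index, which depends only on $w_{<e}$. The group of the slot is in the window exactly if $w_e=1$. Thus
\begin{equation}\label{eq:slot}
\size A=v_e+2^jw_e\le2K2^j ,
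\end{equation}
where $v_e$ counts the blank and the elements of the later slots, and depends only on $e$. For $K:=\lfloor1/(5\eps)\rfloor$ a correct estimate determines $w_e$. By Fano's inequality the state carries $\Omega(1)$ bits about $w_e$, given $\omega$ and $w_{<e}$. The chain rule yields $\sigma=\Omega(KL^2)=\Omega(\eps^{-1}\ln^2n)$.
\end{proof}

\subsection{Distributed Windows}
The idea is to give all processes the same elements, except in one slot that none of them can recognize. The information bound is a simple case of the distributed data processing method of~\cite{bgmnw}.

\begin{proof}[Proof of Theorem~\ref{th:dist_lower}]
The upper bound is that of~\cite{gt}. It also follows from Lemma~\ref{le:accuracy}. Store the exact age, capped at $n$, of the last hit of every bin and of the $b$ most recent distinct elements. The states then determine every $O_j$, and also $A$ itself if $\size A\le b$. So we can take $V_{j,t}=O_j$.

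For the lower bound use the slots of the previous proof with $K:=R$, and use $R$ processes. Any further processes read blanks. Each layer has a pool of $2R$ disjoint groups, arranged in a random order that is common to all processes. Fix a bit position $e$, in a slot of layer $j$. All processes fill slot $a\in[R]$ of a layer with group $a$ of its pool. The only exception is the slot of $e$, where process $i\in[R]$ uses group $R+i$. The offset strings of the processes share a uniform prefix $w_{<e}$. Process $i$ has its own bit $\beta_i$ at position $e$, followed by its own uniform bits.

Let $G$ consist of $\omega$, the orders of the pools and $w_{<e}$. Let $M^i$ be the state of process $i$. Under $P_0$ the $\beta_i$ are independent and uniform. Under $P_1$ they are independent and equal $1$ with probability $(1+\theta)/2$.

From $G$ and the states we can position all windows as in Eq.~\ref{eq:slot}. Then $\size A=v_e+2^j\sum_i\beta_i\le3R2^j$, so a correct estimate gives $\sum_i\beta_i$ within $\alpha R$. The means of this sum under $P_0$ and $P_1$ differ by $8\alpha R$. By Hoeffding's inequality it deviates from its mean by $2\alpha R$ with probability at most $2\exp(-8\alpha^2R)\le\delta$. Hence Eq.~\ref{eq:test} applies to the two distributions of $(G,M^0,\ldots,M^{R-1})$.

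The variable $G$ has the same distribution in both cases, and the states are independent given $G$. So the divergence is the sum of the conditional divergences of the $M^i$. Let $\xi_i:=\expect_{P_0}(2\beta_i-1\mid G,M^i)$. The likelihood ratio of $M^i$ given $G$ is $1+\theta\xi_i$. Bounding each divergence by the $\chi^2$-divergence and using Eq.~\ref{eq:phi}, we get
\[
2^{-10}\theta^2R\le\sum_i\frac{\theta^2\expect_{P_0}\xi_i^2}{\ln2}\le2\theta^2\sum_iI_{P_0}(\beta_i;M^i\mid G).
\]

Under $P_0$, process $i$ sees a uniform offset string $w$ and an independent uniform injective assignment $\lambda$ of groups to slots. This distribution does not depend on $e$. The state depends on the pools only through $\lambda$, so the $i$-th term on the right is $I(w_e;M^i\mid\omega,\lambda,w_{<e})$. By the chain rule these terms sum to at most $\sigma$ over all $RL^2$ positions $e$. Summing the last inequality over $e$ gives $2^{-11}R\cdot RL^2\le R\sigma$, that is, $\sigma=\Omega(r\ln^2n)$.
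\end{proof}

\section{Runtime}
An update can be processed by evaluating the hash functions and scanning the state. The estimate needs a scan, an approximation of $\rho^{-1}$, and for deletions the decoding of a Reed--Solomon syndrome. All operations therefore take time polynomial in $r$ and $\ln m$. I have not optimized this, and the algorithm of Kane et al.~\cite{knw} has much faster updates.

\section{Conclusion}
For $r\le n^{1-\Omega(1)}$, the space complexity of cardinality estimation is now known up to constant factors under insertions, under deletions and over sliding windows, with and without merging. The factor $\ln(\eps^{-1})$ in earlier algorithms came from giving every bin the precision that only a few bins need. Letting the space budget choose the checkpoints removes the amplification that estimator-driven checkpoints require.

Some questions remain. Can the optimal space be combined with constant update time? Theorem~\ref{th:dist_lower} uses $\Theta(r)$ processes, so how does the cost of merging windows grow for smaller numbers of processes? Finally, the bounds here concern one query, and I do not know the exact price of being correct at all times.

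\appendix
\section{Proof of Lemma~\ref{le:subset}}\label{apx:subset}
\begin{proof}
Obtain $\zeta$ from $\beta$ by flipping each bit independently with probability $(1-\theta)/2$. Consider
\[
\Delta:=\sum_i[\beta_i=0](-1)^{\zeta_i}=N_\beta(\{i\mid\zeta_i=0\})-N_\beta(\{i\mid\zeta_i=1\}).
\]
Its mean is $\theta R/2$. If $\zeta$ is replaced by an independent uniform string, its mean is $0$. In both cases the terms are independent and lie in $[-1,1]$. By Hoeffding's inequality, a deviation of $\theta R/8$ in a given direction has probability at most $\exp(-\theta^2R/128)\le\delta$.

In both cases $(W,\zeta)$ yields an estimate of $\Delta$ with error at most $2\alpha R=\theta R/8$, except with probability $2\delta$. So the event that this estimate exceeds $\theta R/4$ has probability at least $1-3\delta$ in the first case and at most $3\delta$ in the second. The second distribution of $(W,\zeta)$ is the product of the marginals of the first. By Eq.~\ref{eq:test}, $I(\zeta;W)\ge2^{-10}\theta^2R$. On the other hand,
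\[
I(\zeta;W)=\sum_iI(\zeta_i;W,\zeta_{<i})\le\sum_iI(\zeta_i;W,\beta_{<i})\le\theta^2\sum_iI(\beta_i;W,\beta_{<i})=\theta^2I(\beta;W).
\]
The first inequality holds because $\zeta_{<i}$ arises from $\beta_{<i}$ by independent noise. The second is Eq.~\ref{eq:phi}, since the conditional bias of $\zeta_i$ is $\theta$ times that of $\beta_i$.
\end{proof}

\section{Proof of Lemma~\ref{le:shift}}\label{apx:shift}
\begin{proof}
At least $k/3$ of the variables have entropy at least $\frac14\ld p$. Let $X_t$ be one of them, and let $\pi$ be the probability of its most likely value. Fano's inequality gives $\frac14\ld p\le1+(1-\pi)\ld p$, so $1-\pi\ge1/8$. Hence two of its values have probability at least $1/(8p)$ each. Thus the distribution of $X_t$ is a mixture in which the uniform distribution on these two values has weight $1/(4p)$.

The distance between the two values lies in $\{1,\ldots,p-1\}$. So some distance $d$ is shared by at least $k/(3p)$ variables. Sample each of these by first choosing a component of its mixture, and let $\nu$ be the number that choose the two-point component. Then $\expect\nu\ge k/(12p^2)=Q^2p/12$. By the Chernoff bound, $\nu\ge Q^2p/24$ except with probability $\exp(-Q^2p/96)\le1/\sqrt p$.

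Condition on the choices and on the values of all variables other than these $\nu$. Then $Z$ is a constant plus $d$ times a binomial variable with parameters $\nu$ and $1/2$. The binomial distribution is unimodal, so its distance from its shift by one equals its largest point probability, which is at most $1/\sqrt\nu$. Since $d$ divides $Q$, the shift of $Z$ by $Q$ consists of at most $Q$ such steps. The total variation distance is therefore at most $\sqrt{24/p}+1/\sqrt p\le6/\sqrt p$.
\end{proof}

\end{document}
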